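\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lead}{lead}

\begin{document}

\title[CR symmetry breaking operators]{CR symmetry breaking operators,
residues, and multiplicities for the rank one unitary groups}
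\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the symmetry breaking operators from a principal series
representation of $U(n+1,1)$ to one of $U(n,1)$, for all $n\geq1$, all
inducing representations and all weights. These are the CR covariant
operators from an irreducible homogeneous bundle on $S^{2n+1}$ to one on
$S^{2n-1}$. They form a space of dimension at most three, in which the
differential operators have dimension at most two. Both bounds are
attained, and both dimensions are given by a short list of inequalities.
In particular we find all sporadic operators. The method follows
Gover and Peterson's construction of conformal boundary operators: we
build families by shifting weights, factorise the leading transverse
coefficient, and decide which of its factors divide the whole family.
\end{abstract}

\maketitle

\section{Introduction}

A symmetry breaking operator is a continuous map from a representation
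of a group $G$ to a representation of a subgroup $G'$ that commutes with
$G'$. Finding all such operators is the last stage of Kobayashi's
programme for branching problems \cite{K1}. For principal series the
answer at generic parameters is known in considerable generality
\cite{F,KS2}. The difficulty lies at the special parameters, where the
representations are reducible and the multiplicity one theorem of
\cite{SZ} does not apply.

For the conformal pair $O(n+1,1)\supset O(n,1)$, Juhl \cite{J} found the
differential operators between density bundles, and Kobayashi and Speh
\cite{KS1} found all the operators between them. Differential forms are
treated in \cite{KKP,KS2}, and further bundles on $S^3$ in \cite{PV}.
Much less is known for the CR pair
\[
G=U(n+1,1)\supset G'=U(n,1),\qquad n\geq 1.
\]
Frahm and \O rsted \cite{FO} and Frahm and Weiske \cite{FW} classified
the operators between spherical principal series. To our knowledge no
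classification at all parameters has been given beyond that case. Here
we treat all principal series.

We label these by their $\rho$-shifted parameters; details are in
Section~\ref{basics}. A principal series $I(\La)$ of $G$ has parameter
\[
\La=(\la,x,\mu),\qquad x_1>\dots>x_n\ \text{ in }\Z+\tfrac{n+1}2,
\qquad \la,\mu\in\C,\quad\la+\mu\in\Z.
\]
Here $x$ labels an irreducible representation of $U(n)$, and $\la,\mu$
are the two CR weights. A principal series $J(\ga)$ of $G'$ has
parameter
\[
\ga=(\al,y,\be),\qquad y_1>\dots>y_{n-1}\ \text{ in }\Z+\tfrac n2,
\qquad \al,\be\in\C,\quad\al+\be\in\Z.
\]

\begin{problem}\label{prob}
{\it For all $\La$ and $\ga$, find the dimension $m(\La,\ga)$ of
$\Hom_{G'}(I(\La),J(\ga))$ and the dimension $d(\La,\ga)$ of its
subspace of differential operators.}
\end{problem}

Put $x_0=y_0=+\infty$ and $x_{n+1}=y_n=-\infty$, and let $L_j$ be the
interval $(x_{j+1},x_j)$. We write $y\prec x$ if $y_j\in L_j$ for
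$1\leq j\leq n-1$. This is the branching condition from $U(n)$ to
$U(n-1)$. Throughout, $\N=\{0,1,2,\dots\}$ and
\[
a=\la-\al-\hf,\qquad b=\be-\mu-\hf .
\]
We call $(\La,\ga)$ \emph{resonant} if $a,b\in\N$, and \emph{integral}
if in addition $\la\in\Z+\frac{n+1}2$. In the integral case every entry
of $\La$ differs from every entry of $\ga$ by an element of $\Z+\hf$.

Complex conjugation on $G$ shows that $m$ and $d$ are unchanged if both
$\La$ and $\ga$ are negated and written in reverse order. We call this
the \emph{mirror} symmetry. It reverses inequalities and interchanges
$\la\leftrightarrow\mu$, $\al\leftrightarrow\be$,
$x_i\leftrightarrow x_{n+1-i}$ and $y_j\leftrightarrow y_{n-j}$.
The following two theorems solve Problem~\ref{prob}.

\begin{theorem}\label{main1}
Suppose that $y\prec x$. If $(\La,\ga)$ is not resonant, then
$(d,m)=(0,1)$. If it is resonant, then $(d,m)=(1,1)$, except when it is
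integral and satisfies one of the following chains, or its mirror image,
for some $j$:
\[
\begin{array}{llc}
&&(d,m)\\
\mathrm{(E1)}&x_{j+1}<\al<\la<y_j&(1,2)\\
\mathrm{(E2)}&x_{j+1}<\al<\mu<y_j<x_j<\be<\la<y_{j-1}&(2,2)\\
\mathrm{(E3)}&y_j<\mu<\al<x_j<\be<\la<y_{j-1}&(2,3)\\
\mathrm{(E4)}&x_{j+1}<\al<\mu<y_j<\la<\be<x_j&(2,3)
\end{array}
\]
Here $0\leq j\leq n-1$ in {\upshape(E1)}, $1\leq j\leq n$ in
{\upshape(E3)}, and $1\leq j\leq n-1$ otherwise.
\end{theorem}

When $y\not\prec x$ there are no operators at generic weights.
Following \cite{KS2}, those that do occur are called \emph{sporadic}.

\begin{theorem}\label{main2}
Suppose that $y\not\prec x$. Then $m=d\leq1$. We have $d=1$ if and only
if $(\La,\ga)$ is integral and satisfies one of the following, or its
mirror image:
\[
\begin{array}{ll}
\mathrm{(S1)}&x_{j+1}<\al<x_j<y_j<\la<y_{j-1},\\
\mathrm{(S2)}&x_{j+1}<\al<x_j<y_j<\mu<y_{j-1}<\la<\be<x_{j-1},\\
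\mathrm{(S3)}&y_{j+1}<\mu<\al<x_{j+1}<\be<x_j<y_j<\la<y_{j-1},\\
\mathrm{(S4)}&x_{j+1}<\al<x_j<y_j<\la<y_{j-1}\quad\text{and}\\
&y_{k+1}<\mu<y_k<x_{k+1}<\be<x_k.
\end{array}
\]
Here $1\leq j,k\leq n-1$. In {\upshape(S1)--(S3)} it is required that
$y_i\in L_i$ for $i\neq j$, and in {\upshape(S4)} that $y_i\in L_i$ for
$i\neq j,k$.
\end{theorem}

Our starting point is the construction of conformal boundary operators
by Gover and Peterson \cite{GP}. They iterate a weight-shifting
operator, contracted with the normal tractor, to obtain a family that is
polynomial in the weight. Its leading transverse coefficient is a product
of linear factors. At some zeros of this coefficient the entire family
vanishes, and division then recovers an operator of full transverse
order. At the others the transverse order drops. We show that in the CR
setting this alternative controls the multiplicities. Applied to the
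residue of the family of integral operators, it decides whether a
non-local operator exists. In case (E3) the division also produces the
second differential operator.

Two other sources are used. The reduction of non-local operators to a
residue is the scheme of Kobayashi and Speh \cite{KS1,KS2}. Our
weight-shifting operators are the classical raising and lowering
operators of Nagel--Moshinsky and Zhelobenko; see \cite{M}. They show
that $m$ and $d$ can change only when an entry of $\ga$ crosses an entry
of $\La$. This is a version, for principal series targets, of the
``fences'' of Kobayashi and Speh \cite{KS3,K2}. It remains valid when
entries of $\ga$ collide, and we rely on that.

\section{CR covariant operators along a subsphere}\label{basics}

Let $G$ preserve the Hermitian form
$Z_0\bar Z_\infty+Z_\infty\bar Z_0+|Z_1|^2+\dots+|Z_n|^2$, and let $G'$
be the stabiliser of $e_n$. The complexified Lie algebra $\g$ has basis
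$E_{ij}$, with indices $0,1,\dots,n,\infty$ in this order, and $\g'$ is
obtained by omitting the index $n$. Let $P$ be the stabiliser of the line
$\C e_0$. Its Levi factor consists of the matrices
$\operatorname{diag}(c,k,\bar c^{-1})$ with $c\in\C^\times$ and
$k\in U(n)$. Write $N$ for its unipotent radical and $\bar N$ for the
opposite one. Primes denote intersections with $G'$. Thus
$G/P=S^{2n+1}\supset G'/P'=S^{2n-1}$, with base point $o$.

Let $(\sigma,V)$ be the representation of $U(n)$ with highest weight
$(x_i-\frac{n+1}2+i)_i$, and let $P$ act on $V$ by
\[
c^{\la-(n+1)/2}\,\bar c^{\,-\mu-(n+1)/2}\,\sigma(k).
\]
Then $I(\La)$ is the space of smooth sections of $G\times_PV^*$. Its
continuous dual $\cD(\La)$ is a $\g$-module with infinitesimal character
$\La$. The distributions supported at $o$ form the generalised Verma
module $M(\La)=U(\g)\otimes_{U(\mathfrak p)}V$. Replacing $n$ by $n-1$
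defines $J(\ga)$ and the generalised Verma module $\Delta(\ga)$ of
$\g'$. If $y\prec x$, we fix a $U(n-1)$-highest weight vector $v_y\in V$
of type $y$.

A weight vector in a $\g'$-module is \emph{singular} if it is killed by
the strictly upper triangular matrices of $\g'$. Its \emph{parameter} is
its weight plus $(\frac n2,\frac n2-1,\dots,-\frac n2)$. Let
$\cS(\La,\ga)$ be the space of singular vectors of parameter $\ga$ in
$\cD(\La)$, and let $\cS_o(\La,\ga)=\cS(\La,\ga)\cap M(\La)$. Since $P'$
is connected, Frobenius reciprocity identifies $\cS(\La,\ga)$ with
$\Hom_{G'}(I(\La),J(\ga))$. The differential operators correspond to
$\cS_o(\La,\ga)$ \cite[Theorem 2.9]{KP}. In the same way
\[
h(\ga,\ga'):=\dim\Hom_{\g'}(\Delta(\ga),\Delta(\ga'))
\]
counts the differential intertwinors $J(\ga')\to J(\ga)$.

The function $Z(g)=g_{n0}$ on $G$ is left $G'$-invariant. It is a
complex defining density for $S^{2n-1}$. Multiplication by $Z^i\bar Z^j$
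gives a $\g'$-map
\[
Z^i\bar Z^j:\cD(\la,x,\mu)\to\cD(\la-i,x,\mu+j),
\]
which maps $M(\la,x,\mu)$ onto $M(\la-i,x,\mu+j)$. The eigenvalues of
$E_{00}$ and $E_{\infty\infty}$ on $M(\La)$ show that $d=0$ unless
$(\La,\ga)$ is resonant.

\begin{definition}
Let $(\La,\ga)$ be resonant. A \emph{layer} is a parameter
$\ga'=(\al',y',\be')$ which is a permutation of $\ga$ and satisfies
\[
y'\prec x,\qquad\la-\al'-\hf\in\{0,\dots,a\},\qquad
\be'-\mu-\hf\in\{0,\dots,b\}.
\]
If $y\prec x$, the \emph{leading transverse coefficient} of
$v\in\cS_o(\La,\ga)$ is the number defined by
$Z^a\bar Z^bv=\lead(v)\,v_y$.
\end{definition}

In the integral case the last two conditions on a layer read
$\al\leq\al'<\la$ and $\mu<\be'\leq\be$.

\begin{lemma}\label{flag}
Let $(\La,\ga)$ be resonant.
\begin{enumerate}
\item $d(\La,\ga)\leq\sum h(\ga,\ga')$, summed over the layers.
\item For $0\leq i\leq a$ and $0\leq j\leq b$, the kernel of
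$Z^i\bar Z^j$ on $\cS_o(\La,\ga)$ has dimension at most
$\sum h(\ga,\ga')$, summed over those layers that are not layers for
$(\la-i,x,\mu+j)$.
\item Let $y\prec x$. A vector with $\lead(v)\neq0$ generates a copy of
$\Delta(\ga)$ on which $Z^a\bar Z^b$ is injective. If $\ga$ is the only
layer, then such a vector exists and $d=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The submodule $\ker Z\cap\ker\bar Z$ of $M(\La)$ consists of the
distributions with no transverse derivatives. It is
$\bigoplus_{y'\prec x}\Delta(\la-\hf,y',\mu+\hf)$. Filtering by the two
transverse orders, we see that $\ker Z^{a+1}\cap\ker\bar Z^{b+1}$ has a
filtration with quotients
\[
\Delta(\la-i-\hf,\,y',\,\mu+j+\hf),\qquad
0\leq i\leq a,\quad0\leq j\leq b,\quad y'\prec x.
\]
This module contains $\cS_o(\La,\ga)$, since $d$ vanishes at
non-resonant parameters. Its summand of generalised infinitesimal
character $\ga$ has one quotient $\Delta(\ga')$ for each layer. The
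claims follow from this and the left exactness of
$\Hom_{\g'}(\Delta(\ga),\cdot\,)$.
\end{proof}

\section{Operators intrinsic to the subsphere}\label{intrinsic}

In this section all entries of all parameters lie in $\Z+\frac n2$. We
first recall two known results.

Let $K'=U(n)\times U(1)$ be the stabiliser in $G'$ of the line through
$e_0-e_\infty$. Under $U(n)$, the module $J(\ga)$ is the
multiplicity-free sum of the duals of the representations with parameter
$\xi$, where $y\prec\xi$. We refer to these as the $K'$-types $\xi$. If
$y_k<\al<y_{k-1}$ for some $k$, let $X_\al$ be the sum of the $K'$-types
with $\xi_k<\al$. If $y_k<\be<y_{k-1}$ for some $k$, let $X_\be$ be the
sum of those with $\xi_k>\be$. By Kraljevi\'c \cite{Kr}, these are
$(\g',K')$-submodules, and every proper non-zero submodule is one of
\begin{equation}\label{lattice}
X_\al,\qquad X_\be,\qquad X_\al\cap X_\be,\qquad X_\al+X_\be,
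\end{equation}
so far as these are defined.

Next suppose that the entries of $\ga'$ are distinct, and that $\ga$ is
obtained from $\ga'$ by a transposition that adds exactly one inversion,
relative to decreasing order. Then $h(\ga,\ga')\neq0$ by Lepowsky
\cite{L}.

We write $y[j\to c]$ for the result of replacing $y_j$ by $c$. The next
proposition is deduced from these two facts in Appendix~\ref{app}. For
regular parameters, compare \cite{BC}.

\begin{proposition}\label{homs}
Let $\ga=(\al,y,\be)$ and $\ga'=(\al',y',\be')$ be distinct parameters.
If $y'\neq y$, then $h(\ga,\ga')\leq1$, with equality exactly in the
following cases and their mirror images:
\[
\begin{array}{lll}
\mathrm{(H1)}&\ga'=(y_j,\,y[j\to\al],\,\be),&\al<y_j;\\
\mathrm{(H2)}&\ga'=(y_j,\,y[j\to\be],\,\al),&y_{j+1}<\al<\be<y_j;\\
\mathrm{(H3)}&\ga'=(\be,\,y[j\to\al],\,y_j),&\al<y_j<\be<y_{j-1};\\
\mathrm{(H4)}&\ga'=(y_j,\,y[j\to\al,k\to\be],\,y_k),&
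\al<y_j,\ y_k<\be,\ j\neq k.
\end{array}
\]
If $y'=y$, then $h(\ga,\ga')=0$ unless $\ga'=(\be,y,\al)$ and $\al<\be$.
In that case $\Hom_{G'}(J(\ga'),J(\ga))$ has dimension at most one if
some $y_j$ lies in $[\al,\be]$. If no $y_j$ does, it has dimension at
most two, and $h(\ga,\ga')\geq1$.
\end{proposition}

\section{Invariant operator constructions}

\subsection{Shifting the weights}

Index the entries of $\ga$ by $0,1,\dots,n-1,\infty$, and put
\[
C_\La(u)=(u-\la)(u-\mu)\prod_{i=1}^n(u-x_i).
\]

\begin{proposition}\label{shift}
For each index $k$ there are elements $S_k^\pm\in U(\g)$ that send
singular vectors to singular vectors and change $\ga_k$ by $\pm1$,
fixing the other entries. In any $\g$-module with infinitesimal
character $\La$, we have
\begin{equation}\label{SS}
S_k^\mp S_k^\pm v=-C_\La(\ga_k\pm\hf)\,v
\end{equation}
for singular $v$ of parameter $\ga$. Moreover $S_0^+=E_{0n}$, and
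\begin{equation}\label{Slead}
S_0^-v\in(\al-\be)\prod_{j=1}^{n-1}(\al-y_j)\,E_{n0}v
+\sum_{k\neq0,n}U(\g')E_{nk}v.
\end{equation}
\end{proposition}

\begin{proof}
Relabel so that the index $n$ comes last, and take the raising and
lowering operators of \cite[Section 2]{M}. These are elements of $U(\g)$
that preserve singular vectors in every module, and the last assertion
is read off from their defining formulae. Identity \eqref{SS} is
established there for irreducible finite-dimensional modules.

Now write $C_\La(\ga_k\pm\hf)$ in terms of the centre of $U(\g)$ and
$E_{kk}$. The difference of the two sides of \eqref{SS} is then an
element of $U(\g)$ that kills the singular vectors of all rational
representations of $GL(n+2,\C)$. Let $U'$ be the upper unitriangular
subgroup of $GL(n+1,\C)$. The variety $GL(n+2,\C)/U'$ is quasi-affine,
so its regular functions separate the distributions at a point. Hence
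the element lies in $U(\g)\mathfrak u'$, and \eqref{SS} holds in every
module.
\end{proof}

Say that two numbers lie in the same \emph{cell} if they are joined by
steps $\pm1$, none of which has an entry of $\La$ as its midpoint. Call
$\ga$ \emph{reduced} if any two of its entries in the same cell are
equal.

\begin{corollary}\label{cells}\mbox{}
\begin{enumerate}
\item The numbers $m$ and $d$ do not change when $\al$ or $\be$ moves
within its cell.
\item If two entries of $y$ lie in the same cell, then $d=0$.
\item If $b=0$, then {\upshape(2)} holds with cells defined using $\la$
and the $x_i$ only.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{SS}, a step within a cell is an isomorphism on singular
vectors, both in $\cD(\La)$ and in $M(\La)$. This gives (1). In (2) we
may make the two entries equal. The resulting weight is not dominant for
$\gl(n-1)$, which acts locally finitely on $M(\La)$, so it carries no
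singular vector.

If $b=0$, then $\cS_o$ lies in the submodule generated by $V$ under the
copy of $\gl(n+1)$ with indices $0,\dots,n$. We repeat the argument for
this algebra and its subalgebra $\gl(n)$ with indices $0,\dots,n-1$. The
parameters become $(\la,x)$ and $(\al,y)$, with all entries shifted by
$-\hf$.
\end{proof}

The conditions in Theorems~\ref{main1} and \ref{main2} only compare
entries of $\ga$ with entries of $\La$. So in proving them we may assume
that $\ga$ is reduced.

\subsection{Refining the family}

For $\eta\in\C$ let
\begin{equation}\label{line}
\La_\eta=(\la+\eta,x,\mu-\eta),\qquad\ga_\eta=(\al+\eta,y,\be-\eta).
\end{equation}
The numbers $a$ and $b$ are constant along this line, and orders of
zeros will always refer to it. We identify each $M(\La_\eta)$ with
$U(\bar{\mathfrak n})\otimes V$. The following is the counterpart of the
refinement of the boundary family in \cite[Section 5]{GP}.

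\begin{proposition}\label{exist}
If $y\prec x$ and $(\La,\ga)$ is resonant, then there is a polynomial
family $\delta(\eta)\in\cS_o(\La_\eta,\ga_\eta)$ with no zeros. In
particular $d\geq1$.
\end{proposition}

\begin{proof}
The vector $(S_0^-)^a(S_\infty^+)^bv_y$ lies in
$\cS_o(\La_\eta,\ga_\eta)$ and is polynomial in $\eta$. By \eqref{SS} it
is non-zero for generic $\eta$. Divide it by the greatest common divisor
of its coefficients. The quotient is singular for all $\eta$ by
continuity.
\end{proof}

\section{Non-local operators and their residues}

\subsection{The family of kernels}

Let $w\in G'$ interchange $e_0$ and $e_\infty$. The map $g\mapsto gwP$
identifies $N$ with $S^{2n+1}\setminus\{o\}$, and
$\zeta=\bar Z(gw)$ identifies $N/N'$ with $\C$. Put
\[
p=\mu-\al-\hf,\qquad q=\be-\la-\hf,\qquad\nu=\be-\al .
\]
Then $p-q\in\Z$, and we write $\max(p,q)$ for whichever of $p,q$ has the
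larger real part. The distributions on $\C$ that are homogeneous of
bidegree $(p,q)$ are the multiples of
\[
u_{p,q}=\zeta^p\bar\zeta^q/\Gamma(\max(p,q)+1),
\]
and for fixed $p-q$ this family is entire and nowhere zero
\cite[Appendix B]{GS}.

\begin{proposition}\label{extend}
If $y\not\prec x$, then $m=d$. If $y\prec x$ and $(\La,\ga)$ is not
resonant, then $m=1$. If $y\prec x$ and $(\La,\ga)$ is resonant, there
is a vector $R(\La,\ga)\in\cS_o(\La,\ga)$, holomorphic along
\eqref{line}, such that $m=d+1$ if $R=0$ and $m=d$ otherwise.
\end{proposition}

\begin{proof}
Consider a distribution on $S^{2n+1}\setminus\{o\}$ that is singular of
parameter $\ga$. It is $N'$-invariant, so it is a $V$-valued
distribution in $\zeta$. As $U(n-1)$ fixes $\zeta$, it vanishes if
$y\not\prec x$, and otherwise takes values in $\C v_y$. The element
$\operatorname{diag}(c,1,\bar c^{-1})$ multiplies $\zeta$ by $c$ and the
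Haar measure of $N$ by $|c|^{2n+2}$. It acts on point masses at $wP$ by
$c^{\mu+(n+1)/2}\bar c^{\,-\la+(n+1)/2}$. It follows that the
distribution is a multiple of $\cK=u_{p,q}v_y$, and that $\cK$ is
singular of parameter $\ga$. So for $y\prec x$ we have $m=d+1$ if $\cK$
has a singular extension across $o$, and $m=d$ if not.

In the chart $\bar N$ about $o$, the distribution $\cK$ is homogeneous
for the Heisenberg dilations, of degree $-(2n+2)-(a+b)$. We use polar
coordinates, as in \cite[Section 3.2]{H}. For $a+b\notin\N$ there is a
unique homogeneous extension. It is meromorphic in the parameters, with
at most simple poles along $a+b\in\N$. For $a+b\notin\Z$ it is singular
of parameter $\ga$, since any error would be supported at $o$ and
homogeneous of non-integral degree. By continuation the same holds
wherever it is regular.

Let $R$ be the residue with respect to $a+b$. It is supported at $o$ and
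singular of parameter $\ga$, so it vanishes unless $(\La,\ga)$ is
resonant. Now fix $\ga$ and vary $\La_\eta$. If $R=0$, the singularity
at $\eta=0$ is removable and we obtain a singular extension.

Suppose $R\neq0$. Let $H$ be the generator of the dilations minus the
eigenvalue prescribed by $\ga$. Then $H$ sends the finite part of the
family to a non-zero multiple of $R$. But $H$ is diagonalisable on
$M(\La)$ and kills $R$, so $R\notin HM(\La)$. Hence no extension of
$\cK$ is killed by $H$.
\end{proof}

On $\cK$, the operators $Z$, $\bar Z$ and $E_{0n}$ act as $\bar\zeta$,
$\zeta$ and $\pm\partial/\partial\zeta$. Taking residues gives, for
$0\leq i\leq a$ and $0\leq j\leq b$,
\begin{equation}\label{ZR}
Z^i\bar Z^jR(\La,\ga)=
\frac{\Gamma(\max(p+j,q+i)+1)}{\Gamma(\max(p,q)+1)}\,
R((\la-i,x,\mu+j),\ga),
\end{equation}
where the quotient is read as a polynomial. For $a\geq1$ it gives
\begin{equation}\label{ER}
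E_{0n}R(\La,\ga)=\pm\epsilon\,R(\La,(\al+1,y,\be)),
\end{equation}
where $\epsilon=1$ if $p-q>0$ and $\epsilon=p$ otherwise.

\subsection{The leading coefficient}

Let $\ell(\al,\be)$ be $\lead R$ in the case $a=b=0$. By \eqref{ZR}, in
general
\begin{equation}\label{leadR}
\lead R(\La,\ga)=\ell(\al,\be)\prod_{i=1}^{\min(a,b)}(\nu-i).
\end{equation}

Recall that the Knapp--Stein operator $J(\al,y,\be)\to J(\be,y,\al)$ is
given by integration over $\bar N'$ for $\operatorname{Re}\nu>0$, and
extends meromorphically \cite[Chapter VII]{Kn}. In the compact picture
it acts on the $K'$-type $\xi$ by a scalar $c_\xi(\al,\be)$. This is
determined by
$\int_{\bar N'}\phi=c_\xi(\al,\be)\phi(1)$ for $\phi$ of type $\xi$.
These scalars were computed in \cite{EKM}. We derive what we need in
the present notation.

\begin{proposition}\label{cfun}
On each line \eqref{line}, the three functions
\[
\ell(\al,\be),\qquad\frac{c_x(\al,\be)}{\Gamma(\nu)},\qquad
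\frac{\prod_{j=1}^{n-1}\Gamma(y_j-\al)\,\Gamma(\be-y_j)}
{\prod_{i=1}^n\Gamma(x_i-\al+\hf)\,\Gamma(\be-x_i+\hf)}
\]
agree up to entire factors without zeros. Thus $\ell$ vanishes only for
$\al,\be\in\Z+\frac n2$. There its order is the number of true
statements among
\[
x_{j+1}<\al<y_j\ \text{ for some }j,\qquad
y_j<\be<x_j\ \text{ for some }j.
\]
\end{proposition}

\begin{proof}
Take $a=b=0$ and $\operatorname{Re}\nu$ large. Then
$\cK=|\zeta|^{2\nu-2}v_y/\Gamma(\nu)$ is a continuous function away from
$o$. Up to a non-zero constant, $\ell$ is the integral of its
$v_y$-component over a cross-section for the dilations of $\bar N$. We
use the cross-section $|Z|=\sqrt2$. The component is invariant under
rotations of $Z$, so we may integrate over $\bar N'g_0$, where
$g_0\in\bar N$ sends $e_0$ to $e_0+\sqrt2e_n-e_\infty$. The stabiliser
of $g_0P$ in $G'$ is $U(n)\subset K'$. So the operator with kernel $\cK$
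sends the point masses at $g_0P$ to sections $\phi\in J(\ga)$ of type
$x$. Our integral is a component of $\int_{\bar N'}\phi$, and the same
component of $\phi(1)$ is $1/\Gamma(\nu)$ times an entire function
without zeros. This compares the first two functions.

Next take $\La=(\al+\frac32,x,\be-\hf)$, so that $(a,b)=(1,0)$ and
$p-q=1$. Then $\lead R=\ell(\al,\be)$ by \eqref{leadR}, and
$S_0^+R=\pm\ell(\al+1,\be)v_y$ by \eqref{ER}. Apply $S_0^-$ and then
$Z$. The map $Z$ commutes with $\g'$, kills $V$, and sends $E_{n0}v_y$
to $v_y$. So \eqref{SS} and \eqref{Slead} give, after cancelling
$\al+1-\be$,
\[
\ell(\al,\be)\prod_{i}(\al+\hf-x_i)
=\pm\,\ell(\al+1,\be)\prod_j(\al+1-y_j).
\]
The mirror relation holds in $\be$, and the third function satisfies
both relations. Therefore the quotient of $\ell$ by the third function
changes only by a non-zero constant under
$(\al,\be)\mapsto(\al-1,\be+1)$.

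It remains to see that neither function vanishes at $(\al-r,\be+r)$ for
large $r\in\N$. For the third function this is clear. By the Iwasawa
decomposition, $c_x=\int_{\bar N'}e^{-(\nu+n)\tau}\Phi$. Here
$\tau\geq0$ is proper and vanishes only at $1$, while $\Phi$ is bounded,
continuous and independent of $\nu$, with $\Phi(1)=1$. As $r\to\infty$
the integral concentrates at $1$, so it is eventually non-zero.
\end{proof}

The next two lemmas concern zeros of $\lead R$ that are not zeros of
$R$.

\begin{lemma}\label{nonzero}
Let $(\La,\ga)$ be integral with $y\prec x$. If $\mu<y_j$ and
$\al\leq y_j\leq\be<\la$ for some $j$, then $R(\La,\ga)\neq0$.
\end{lemma}

\begin{proof}
At $(y_j,y,y_j)$ we have $\lead R\neq0$, by \eqref{leadR} and
Proposition~\ref{cfun}. In \eqref{ER}, $\epsilon\neq0$ whenever $q<0$,
that is, whenever $\be<\la$. So non-vanishing of $R$ persists when the
first entry is lowered, provided the last entry is less than $\la$. By
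mirror symmetry it persists when the last entry is raised, provided the
first exceeds $\mu$. We raise the last entry to $\be$ and then lower the
first to $\al$.
\end{proof}

\begin{lemma}\label{casimir}
Suppose that the layers are $\ga$ and one other parameter $\ga'$. If
$\lead R$ has a simple zero at $(\La,\ga)$ and $R(\La,\ga)\neq0$, then
$d\leq h(\ga,\ga')$.
\end{lemma}

\begin{proof}
For small $\eta$, the two layers give a summand of the filtered module
in the proof of Lemma~\ref{flag}. It depends holomorphically on $\eta$,
and has submodule $\Delta(\ga'_\eta)$ and quotient $\Delta(\ga_\eta)$.
We must exclude a vector $v\in\cS_o(\La,\ga)$ with $\lead(v)=1$.

Extend such a $v$ to a holomorphic family $v(\eta)$ in the summand,
lifting the highest weight vector of $\Delta(\ga_\eta)$. Rescale $R$ so
that $\lead R(\eta)=\eta$. Then
$R(\eta)-\eta v(\eta)\in\Delta(\ga'_\eta)$. Let $\Omega_\eta$ be the
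quadratic Casimir of $\g'$ minus its eigenvalue on $\Delta(\ga_\eta)$.
It acts on $\Delta(\ga'_\eta)$ by $\kappa\eta$, where
$\kappa=2(\al'-\al+\be-\be')\neq0$. Hence
\[
-\Omega_\eta v(\eta)=\kappa\,(R(\eta)-\eta v(\eta)).
\]
At $\eta=0$ this says that $R=0$, a contradiction.
\end{proof}

\section{The multiplicities}

\subsection{The interlacing case}

Let $y\prec x$, and let $(\La,\ga)$ be integral with $\ga$ reduced.
Define $t$ and $s$ by $\al\in L_t$ and $\be\in L_s$. Distinct entries of
$\ga$ in the same interval $L_j$ are separated by $\la$ or $\mu$; we
shall use this repeatedly. Consider the conditions
\[
\begin{array}{ll}
\mathrm{(A)}&\al<\mu<y_t<\la,\\
\mathrm{(B)}&\mu<y_s<\la<\be,\\
\mathrm{(C)}&\mu<\al<\be<\la .
\end{array}
\]
Each implies $\al<\be$, and so $s\leq t$. Conditions (A) and (B) are
mirror images, and (C) excludes both.

\begin{lemma}\label{single}
If neither {\upshape(A)} nor {\upshape(B)} holds, the only possible
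layer other than $\ga$ is $(\be,y,\al)$, and this occurs exactly when
{\upshape(C)} holds. If none of the three holds, then $d=1$ and
$\Delta(\ga)$ embeds in $M(\La)$.
\end{lemma}

\begin{proof}
Let $\ga'\neq\ga$ be a layer. By mirror symmetry we may assume
$\al<\al'<\la$. Since $y'\prec x$, one of $\al',\be'$ lies in $L_t$ and
the other in $L_s$. There are three possibilities for $\al'$.

If $\al'=y_t$, then $\mu$ separates $\al$ from $y_t$, and (A) holds.

If $\al'=\be$, then $\be'$ is $\al$ or $y_t$. In the first case
$\ga'=(\be,y,\al)$, which is a layer exactly when (C) holds. If
$\be'=y_t\neq\al$, then $\mu<y_t\leq\be<\la$. Again $\mu$ separates
$\al$ from $y_t$, and (A) holds.

Otherwise $\al'=y_s\neq\be$ with $s<t$. Then $\mu<\be'<x_t$, so $\la$
separates $y_s$ from $\be$, and (B) holds.

The last assertion follows from Lemma~\ref{flag}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
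The non-resonant case is in Proposition~\ref{extend}. In the resonant
case we take $\ga$ reduced. We must find $d$ and decide whether $R=0$.
Recall that $d\geq1$ by Proposition~\ref{exist}.

If $(\La,\ga)$ is not integral, the only possible further layer is
$(\be,y,\al)$. It requires $\nu\in\{1,\dots,\min(a,b)\}$, which would
put $\al\neq\be$ in one cell. So $d=1$, and $\lead R\neq0$ by
\eqref{leadR} and Proposition~\ref{cfun}. From now on $(\La,\ga)$ is
integral. The product in \eqref{leadR} then vanishes exactly when (C)
holds.

\smallskip
\emph{Case 0: none of {\upshape(A), (B), (C)} holds.} Here $d=1$, and
$R=0$ if and only if $\ell=0$. If $x_{t+1}<\al<y_t$, then $\la<y_t$,
since otherwise (A) would hold. So Proposition~\ref{cfun} shows that
$R=0$ exactly when (E1) or its mirror image holds.

Conversely, (E1) contradicts (A). It contradicts (B), which would give
$y_s<y_t$, and (C), which would put $\al\neq\be$ in one cell. So (E1)
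and its mirror image occur only in this case. Each of (E2)--(E4) implies
(A) or (C), so these and their mirror images do not occur here. Note
also that every reduced $\ga$ falls under Case~0 if $\la\leq\mu$.

\smallskip
\emph{Case 1: $s=t$, and both {\upshape(A)} and {\upshape(B)} hold.}
This is (E4). The other layers are
\[
\ga_1=(y_t,y[t\to\al],\be),\qquad\ga_2=(\al,y[t\to\be],y_t).
\]
By Lemma~\ref{single}, each $\Delta(\ga_i)$ embeds in $M(\La)$. By (H1)
and its mirror image it contains a non-zero $v_i\in\cS_o(\La,\ga)$. By
Lemma~\ref{flag}(3) and the transverse orders of the two layers,
\[
Z^av_1=0\neq\bar Z^bv_1,\qquad\bar Z^bv_2=0\neq Z^av_2 .
\]
The target of $\bar Z^b$ has parameter $(\la,x,\be-\hf)$, with
$\la\leq\be-\hf$. By Case~0 and Corollary~\ref{cells}, $d=1$ there. So
$\bar Z^b\cS_o$ is spanned by $\bar Z^bv_1$, and every vector of $\cS_o$
has zero leading coefficient. Hence
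$d\leq h(\ga,\ga_1)+h(\ga,\ga_2)=2$, and $v_1,v_2$ form a basis.

The pair $((\la,x,\be-\hf),\ga)$ satisfies the mirror image of (E1). So
its residue vanishes, and $\bar Z^bR=0$ by \eqref{ZR}. Similarly
$Z^aR=0$. Thus $R=0$ and $(d,m)=(2,3)$.

\smallskip
\emph{Case 2: $s=t$, and exactly one of {\upshape(A), (B)} holds.} By
symmetry it is (A). Then $\mu<\be<\la$, so $\be=y_t$. The only other
layer is $\ga_1$ above. By Lemma~\ref{nonzero}, $R\neq0$, while
$\lead R$ has a simple zero. Lemma~\ref{casimir} gives $(d,m)=(1,1)$.

\smallskip
\emph{Case 3: $s<t$, and {\upshape(A)} or {\upshape(B)} holds.} By
symmetry we assume (A). Let
$\La^\flat=(\min(\la,x_t),x,x_{s+1})$. Its first entry does not exceed
its last, and $(\La^\flat,\ga)$ satisfies neither (E1) nor its mirror
image. So $d(\La^\flat,\ga)=m(\La^\flat,\ga)=1$, and
$R(\La^\flat,\ga)\neq0$. Since $p\geq0$, the coefficient in \eqref{ZR}
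is non-zero. Hence $R(\La,\ga)\neq0$ and $m=d$.

By Lemma~\ref{flag}(2), $d\leq1+\sum h(\ga,\ga')$, summed over the
layers with $\al'\in L_s$ and $\be'\in L_t$. We go through
Proposition~\ref{homs}. Types (H1) and (H4) and their mirror images have
$\al'\in L_t$. The layer $(\be,y,\al)$, type (H2) and the mirror image
of (H3) have $\be'=\al$, whereas $\al<\mu$. The mirror image of (H2)
requires $y_t<\al$. There remains
\[
\ga_3=(\be,y[t\to\al],y_t),
\]
of type (H3). It requires $\be<\la$ and $\be<y_{t-1}$. Then $s=t-1$, and
$\la<y_{t-1}$ because $\ga$ is reduced. This is (E2). So $d=1$ unless
(E2) holds, and $d\leq2$ if it does. We prove equality after the next
case.

\smallskip
\emph{Case 4: {\upshape(C)} holds.} Then $s<t$, and the only other layer
is $\ga'=(\be,y,\al)$. Since $\ga$ is reduced, $\al\geq y_t$ and
$\be\leq y_s$. So $\ell\neq0$, and $\lead R$ has a simple zero. If some
$y_j$ lies in $[\al,\be]$, then $R\neq0$ by Lemma~\ref{nonzero}, and
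Lemma~\ref{casimir} and Proposition~\ref{homs} give $(d,m)=(1,1)$.

Otherwise $s=t-1$ and $y_t<\mu<\al<\be<\la<y_{t-1}$, which is (E3).
Consider the Knapp--Stein operator $J(\ga')\to J(\ga)$. Every $K'$-type
$\xi$ has $\xi_t<\be$ or $\xi_t>\al$. By Proposition~\ref{cfun}, with
$\xi$ in place of $x$, the function $c_\xi(\be,\al)/\Gamma(\al-\be)$
therefore vanishes. So every $c_\xi$ is regular at $\ga'$, and hence so
is the operator. It is not differential, as its kernel is non-zero on
the open cell. Proposition~\ref{homs} now gives $h(\ga,\ga')=1$.

By Lemma~\ref{single} there is a differential operator
$I(\La)\to J(\ga')$ with non-zero leading transverse coefficient. Its
transpose preserves supports, so its composite with the Knapp--Stein
operator is not differential. Thus $m=d+1$ and $R=0$. We can therefore
divide $R(\La_\eta,\ga_\eta)$ by $\eta$. At $\eta=0$ the quotient is a
singular vector with non-zero leading coefficient. Hence
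\begin{equation}\label{split}
\Delta(\ga)\oplus\Delta(\ga')\subset M(\La),
\end{equation}
and $(d,m)=(2,3)$.

\smallskip
Finally suppose that (E2) holds. Then $\ga_1=(y_t,y[t\to\al],\be)$
satisfies (E3), and \eqref{split} gives
$\Delta(\ga_1)\oplus\Delta(\ga_3)\subset M(\La)$. By (H1) and (H3), each
summand contains a singular vector of parameter $\ga$. So
$(d,m)=(2,2)$.
\end{proof}

\subsection{The sporadic case}

\begin{proof}[Proof of Theorem~\ref{main2}]
We have $m=d$ by Proposition~\ref{extend}. Say that a layer $\ga'$
\emph{contributes} if $h(\ga,\ga')\neq0$. If $d\neq0$, some layer
contributes. It has $y'\neq y$, so $(\La,\ga)$ is integral. By
Corollary~\ref{cells} the entries of $y$ lie in distinct cells, as they
also do under each of (S1)--(S4). So we assume that $(\La,\ga)$ is
integral and $\ga$ is reduced.

Let $D$ be the set of $j$ with $y_j\notin L_j$. By
Proposition~\ref{homs}, $d=0$ if $|D|>2$. To prove that $d\geq1$ it
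suffices to find a contributing layer $\ga'$ such that $(\La,\ga')$
satisfies none of (A), (B), (C). Indeed $\Delta(\ga')\subset M(\La)$ by
Lemma~\ref{single}.

\smallskip
\emph{Case 1: $|D|=2$.} Only one layer can contribute, and it has type
(H4). Thus $D=\{j,k\}$ with
\[
\al\in L_j,\quad x_j<y_j<\la,\qquad\be\in L_k,\quad\mu<y_k<x_{k+1}.
\]
In particular $k\neq j-1$. Suppose $\la>y_{j-1}$. By
Lemma~\ref{flag}(2), $d$ does not decrease when $\mu$ is raised to
$y_k-\hf$. But then $y_j$ and $y_{j-1}$ lie in one cell, so $d=0$. By
symmetry $d=0$ if $\mu<y_{k+1}$. What remains is (S4). For the
contributing layer, (A), (B) and (C) would require $y_{j-1}<\la$,
$\mu<y_{k+1}$ and $y_j<y_k<\la$ respectively. All three fail, so $d=1$.

\smallskip
In the remaining cases $D=\{j\}$. By mirror symmetry we assume
$y_j>x_j$, so that $y_j\in L_{j-1}$.

\smallskip
\emph{Case 2: $\al\notin L_j$.} Only a layer of type (H2) can
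contribute. It requires $\be\in L_j$, $y_{j+1}<\al<x_{j+1}$, $\mu<\al$
and $y_j<\la$. Since $\ga$ is reduced, $y_{j+1}<\mu$ and $\la<y_{j-1}$.
This is (S3). The layer has $\al'>\be'$, so it satisfies none of (A),
(B), (C), and $d=1$.

\smallskip
\emph{Case 3: $\al\in L_j$.} A layer of type (H2) would put $\al<\be$ in
one cell, and one of type (H3) would put $y_j<\be$ in one cell. So the
only layers that can contribute are
\[
\ga_1=(y_j,y[j\to\al],\be),\qquad
\ga_4=(y_j,y[j\to\al,k\to\be],y_k).
\]
Both require $y_j<\la$. The second also requires $\be\in L_k$ and
$\mu<y_k<\be$, with $k\neq j$. This forces $y_k<\la<\be$, and hence
$k\leq j-1$.

Suppose $y_j<\la<y_{j-1}$, which is (S1). Then only $\ga_1$ contributes.
For $\ga_1$, either of (A) and (B) would give $y_{j-1}<\la$, and (C)
would put $y_j<\be$ in one cell. So $d=1$.

Suppose instead that $\la>y_{j-1}$. Then $y_j<\mu<y_{j-1}$, since $\ga$
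is reduced. By Corollary~\ref{cells}(3), $\bar Z^b$ kills
$\cS_o(\La,\ga)$. By Lemma~\ref{flag}(2) it follows that $d\leq1$, and
that $d=0$ unless $\ga_4$ is a contributing layer. If $k<j-1$, raising
$\mu$ to $y_k-\hf$ removes no contributing layer and puts $y_j,y_{j-1}$
in one cell, so $d=0$. If $k=j-1$ we have (S2). For $\ga_4$, conditions
(A) and (B) would then require $\be<\la$, and (C) would require
$\mu<y_j$. So $d=1$.
\end{proof}

\section{Examples}

\subsection{Spherical principal series}
Take $x_i=\frac{n+1}2-i$, $y_j=\frac n2-j$, $\mu=-\la$ and $\be=-\al$,
with $n\geq2$. The bounded intervals $L_j$ have length one, so only (E1)
with $j=0$ and its mirror image can occur. Thus $m=2$ if
$\al\in\frac n2+\N$ and $\la\in\al+\hf+\N$, and $m=1$ otherwise. This is
the case treated in \cite{FO,FW}.

\subsection{Functions on the three-sphere}
Take $n=1$, $\La=(1,0,-1)$ and $\ga=(-\hf,\hf)$. The operators map
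functions on $S^3$ to one-forms on the chain $S^1$, and (E3) holds. A
basis is
\[
f\mapsto\partial_\theta(f|_{S^1}),\qquad
f\mapsto(\Delta_bf)|_{S^1},\qquad
f\mapsto|\partial_\theta|(f|_{S^1}),
\]
where $\Delta_b$ is the sub-Laplacian. The second has full transverse
order, and the third is non-local.

\subsection{A bundle of rank three on the five-sphere}
Take $n=2$, $\La=(\hf,\frac32,-\frac32,-\hf)$ and $\ga=(-1,0,1)$, so
that (E4) holds. Let $v_1,v_0,v_{-1}$ be a weight basis of $V$ with
$E_{21}v_1=v_0=E_{12}v_{-1}$. The two differential operators have order
two, and correspond to
\[
E_{10}(E_{\infty2}v_{-1}+E_{\infty1}v_0),\qquad
E_{\infty1}(E_{20}v_1-E_{10}v_0).
\]
The bracketed vectors generate the layers $\ga_1$ and $\ga_2$. No
operator has full transverse order, and a non-local operator completes
the basis.

\section{Final remarks}

\subsection{Bases}
The proofs produce the operators as well as their number. When
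$y\prec x$ and $d=1$, the differential operator is the value of the
family in Proposition~\ref{exist}. For reduced $\ga$, in every case, the
differential operators are spanned by operators of full transverse order
onto a layer, followed by intrinsic operators. The shifts $S_0^\pm$ and
$S_\infty^\pm$ carry these bases to all other $\ga$. When $m=d+1$, the
remaining operator is the continuation of $\cK$ in $\La$, with $\ga$
held fixed.

\subsection{Composition factors}
We have not determined the multiplicities between irreducible
subquotients of $I(\La)$ and $J(\ga)$. That requires the kernels and
images of the operators found here.

\appendix
\section{Proof of Proposition~\ref{homs}}\label{app}

We work with $K'$-finite vectors. Say that $\al$ and $\be$ are
\emph{adjacent} in $\ga$ if they lie in the same interval
$(y_k,y_{k-1})$. The list \eqref{lattice} gives the following statements
and their mirror images.
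\begin{enumerate}
\item[(i)] Neither of $X_\al$, $X_\be$ contains the other.
\item[(ii)] If a non-zero submodule meets $X_\be$ trivially, then it is
$X_\al$, and $\al\leq\be$ are adjacent.
\item[(iii)] There is a unique maximal submodule unless $\al\geq\be$ are
adjacent. In that case the maximal submodules are $X_\al$ and $X_\be$.
\end{enumerate}
A map $J(\ga')\to J(\ga)$ is determined by its action on one $K'$-type
from each irreducible quotient of $J(\ga')$. So the space of such maps
has dimension at most the number of these quotients whose $K'$-types
occur in $J(\ga)$. If $h(\ga,\ga')\neq0$, then $\ga'$ is a permutation
of $\ga$, with $\al\leq\al'$ and $\be\geq\be'$. For $y'=y$ the
proposition now follows from (iii) and Lepowsky's result.

Let $y'\neq y$, and let $T:J(\ga')\to J(\ga)$ be a non-zero differential
intertwinor. A $K'$-type $\xi$ in its image satisfies
\begin{equation}\label{common}
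\xi_{j+1}<y_j,y_j'<\xi_j\qquad(1\leq j\leq n-1).
\end{equation}
So if $y_j\neq y'_j$, then $y_j\in\{\al',\be'\}$ and
$y'_j\in\{\al,\be\}$. There are thus one or two such $j$. If $J(\ga')$
has two irreducible quotients, they are distinguished by the side of
this $y_j$ on which some $\xi_k$ lies. Only one side occurs in $J(\ga)$.
Hence $h\leq1$.

\smallskip
\emph{One index.} By mirror symmetry let $y_j>y'_j$. Write
$\{\al',\be'\}=\{y_j,e\}$ and $\{\al,\be\}=\{y'_j,e\}$. Since
$\al\leq\al'$ and $\be\geq\be'$, there are two possibilities besides
(H1).

In the first, $\al'=y_j$ and $\al=e<y'_j=\be$. By \eqref{common} the
image of $T$ meets $X_\be$ trivially. So $\al>y_{j+1}$ by (ii), which is
(H2).

In the second, $\al=y'_j$ and $\al'=e>y_j=\be'$. By \eqref{common},
$\ker T+X_{\be'}=J(\ga')$. So $e<y_{j-1}$ by (iii), which is (H3).

\smallskip
\emph{Two indices $j<k$.} Since $\al\leq\al'$, the only possibility
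besides (H4) is $(\al',\be')=(y_j,y_k)$ and $(\al,\be)=(y'_k,y'_j)$.
Suppose $y_j>y'_j$. Then the image meets $X_\be$ trivially. By (ii) it
is $X_\al$, and $\al,\be$ are adjacent. But by \eqref{common} the image
lies in $X_\al$ only if $y'_k<y_k$, and then $y_k$ lies between $\al$
and $\be$. This contradiction shows that $y_j<y'_j$, and by symmetry
$y_k>y'_k$. Now \eqref{common} gives
$\ker T+(X_{\al'}\cap X_{\be'})=J(\ga')$. This is impossible, because
$X_{\al'}\cap X_{\be'}$ lies in every maximal submodule.

\smallskip
\emph{Existence.} In case (H1), Lepowsky's result gives a singular
vector for all sufficiently negative $\be\in\Z+\frac n2$. The equations
for this vector form a finite linear system with coefficients polynomial
in $\be$. It therefore has a non-zero solution for every $\be$.

The $K'$-types common to the two modules in (H1) are those of
$J(\ga')/X_{\al'}$, and also those of $X_\al\subset J(\ga)$. By
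\eqref{lattice}, either both of these modules are irreducible, or each
has exactly one proper non-zero submodule, cut out by the same
inequality involving $\be$. In either case a non-zero map between them
is an isomorphism. So $T$ has kernel $X_{\al'}$ and image $X_\al$.

By (i), the composite of an operator of type (H1) and one of the mirror
type is therefore non-zero, in either order. Each of (H2), (H3) and (H4)
is such a composite. The intermediate parameters are
$(y_j,y[j\to\al],\be)$, $(\al,y[j\to\be],y_j)$ and
$(\al,y[k\to\be],y_k)$ respectively. \qed

\end{document}
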